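\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\GL{{\rm GL}}
\def\Rp{\R^2\setminus\{0\}}
\def\tG{\widetilde\Gamma}
\def\re{\mathop{\rm Re}}

\begin{document}
\title{Littlewood--Paley decompositions by idempotents\\ and a question of Esterle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We exhibit a Lie group $G$ with identity component $\R^2$ such that $L^1(G)$
contains an idempotent of integral $1$. Its dilates give a Littlewood--Paley
decomposition whose blocks are mutually annihilating idempotents of equal
$L^1$ norm. They also give a non-degenerate analytic semigroup in $L^1(G)$
which is bounded on every vertical line. Since $G$ has no compact open
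subgroup, the non-degenerate form of a question of Esterle has a negative
answer.
\end{abstract}

\section{Introduction}\label{intro}

The blocks of a Littlewood--Paley decomposition are usually only approximate
projections. In $\R^n$ one takes $\varphi\in C_c^\infty(\R^n)$ equal to $1$
near the origin, defines kernels $S_j$ by
$\widehat{S_j}=\varphi(2^{-j}\cdot)$ and puts $\Delta_j=S_{j+1}-S_j$. Then
\begin{equation}\label{lp}
\sup_j\|S_j\|_{L^1}<\infty,\qquad
f=S_0*f+\sum_{j=0}^\infty\Delta_j*f\quad\mbox{in }L^1
\end{equation}
for every integrable $f$. The blocks would be exact projections if we had
\begin{equation}\label{nest}
S_i*S_j=S_{\min\{i,j\}},\qquad i,j\geq0.
\end{equation}
This is impossible in $\R^n$, because the Fourier transform of an idempotent
is continuous, vanishes at infinity and takes only the values $0$ and $1$.
On a totally disconnected metrizable locally compact group, instead,
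(\ref{lp}) and (\ref{nest}) both hold for the normalized Haar measures of a
decreasing basis of compact open subgroups.

The compatibility of (\ref{lp}) and (\ref{nest}) is tied to a problem about
semigroups. An analytic semigroup in $L^1(G)$ is a holomorphic map
$z\mapsto a^z$ from $\{\re z>0\}$ to $L^1(G)$ such that $a^{z+w}=a^z*a^w$.
We call it {\em non-degenerate} if $a^1*L^1(G)$ and $L^1(G)*a^1$ are dense in
$L^1(G)$. The Gauss and Poisson kernels are the model examples, and such
semigroups exist on every metrizable locally compact group (see \cite{Sin}).
Their growth along vertical lines reflects the structure of the algebra, as
in Esterle's proof of Wiener's Tauberian theorem \cite{Est}. Esterle asked
whether the existence of an analytic semigroup bounded on the line $\re z=1$
forces $G$ to have a compact open subgroup (see \cite{GaWh}, \cite{GaRa}).
For abelian groups the answer is the following version of the
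Beurling--Helson theorem.

\begin{theo}[\cite{GaWh}]\label{gw}
Let $G$ be a locally compact abelian group. If $L^1(G)$ contains a nonzero
analytic semigroup such that $\sup_{y\in\R}\|a^{1+iy}\|_{L^1(G)}<\infty$,
then $G$ has a compact open subgroup.
\end{theo}

Outside the abelian case some non-degeneracy has to be assumed. Indeed an
idempotent is a constant semigroup, and several groups without compact open
subgroups carry nonzero integrable idempotents. Examples are the $ax+b$ group
\cite{EyTe}, certain semidirect products of $\R^n$ by dilations \cite{GKT} and
the semisimple groups with integrable representations \cite{Bar}. These
idempotents have integral zero, so the ideal they generate is not dense. They
give no information about non-degenerate semigroups, and it is in this form
that we consider Esterle's question.

Our aim is to show that the answer is negative. A counterexample is
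$G=\R^2\rtimes\Gamma$, where $\Gamma$ is the group generated by
\begin{equation}\label{gens}
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
\begin{pmatrix}2&0\\0&1\end{pmatrix},
\end{equation}
with the discrete topology.

The obstruction to correcting a smooth cutoff $\varphi$ into an idempotent is
the $K$-theory class of $e^{2\pi i\varphi}$. This function is the holonomy of
a line bundle under a full rotation of the frequency plane. Its class
therefore vanishes when the full rotation is a product of commutators of
lifts of elements of $\Gamma$. This is Milnor's description of a flat plane
bundle with Euler number one \cite{Mil}. The idea that an Euler class can
annihilate the class of the unit is known for the $C^*$-algebras of boundary
actions (\cite{Con}, \cite{Ana}, \cite{EmMe}). Here we need it in $L^1(G)$,
and we give a direct argument. To pass from a $K$-theory class to an actual
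idempotent we use projections of the type found in \cite{Rie}, \cite{Mey} and
\cite{GKT}.

The central result is Proposition \ref{main}, which constructs the idempotent.
From it we obtain a decomposition satisfying (\ref{lp}) and (\ref{nest})
(Theorem \ref{decomp}), the corresponding square function estimate
(Theorem \ref{square}) and the answer to Esterle's question
(Theorem \ref{esterle}). Proposition \ref{connected} shows that no such
idempotent exists on a noncompact connected Lie group.

\section{Notation and preliminaries}\label{prel}

Let $\Gamma$ be a countable subgroup of $\GL_2^+(\R)$, with the discrete
topology, and let $\tG$ be its inverse image in the universal covering group
of $\GL_2^+(\R)$. An element of $\tG$ is a homotopy class of smooth paths
$(g_t)_{0\leq t\leq1}$ in $\GL_2^+(\R)$ with $g_0={\rm Id}$ and $g_1\in\Gamma$.
The product of $(g_t)$ and $(g_t')$ is represented by $(g_t)$ followed by
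$(g_1g_t')$. We denote by $\omega\in\tG$ the class of the loop of rotations
through the angles $2\pi t$, $0\leq t\leq1$.

\begin{defi}
The group $\Gamma$ is admissible if it contains $\kappa\,{\rm Id}$ for some
$\kappa>1$ and if $\omega$ belongs to the commutator subgroup of $\tG$.
\end{defi}

\begin{lem}\label{example}
The group generated by the matrices {\rm(\ref{gens})} is admissible.
\end{lem}

\begin{proof}
Let $x(t)$ and $y(t)$ be the one-parameter subgroups of the covering group
which lie over
$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$. Let $h$ be a lift
of ${\rm diag}(2,1)$. Then $hx(t)h^{-1}=x(2t)$ and $h^{-1}y(t)h=y(2t)$, so
$x(1)$ and $y(1)$ are commutators in $\tG$.

The element $\sigma=x(-1)y(1)x(-1)$ is represented by the path
\[
\begin{pmatrix}1-t^2&-t(2-t^2)\\ t&1-t^2\end{pmatrix},\qquad 0\leq t\leq1.
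\]
This path ends at the rotation through $\pi/2$, and the argument of its first
column goes from $0$ to $\pi/2$. Hence $\sigma^4=\omega$. Finally,
$h\sigma h\sigma^{-1}$ lies over $2\,{\rm Id}$.
\end{proof}

From now on $\Gamma$ is admissible and $G=\R^2\rtimes\Gamma$, with product
\[
(v,\gamma)(v',\gamma')=(v+{}^t\gamma^{-1}v',\gamma\gamma').
\]
Every open subgroup of $G$ contains the identity component $\R^2$, so $G$ has
no compact open subgroup.

We use a left Haar measure and regard $L^1(G)$ as an ideal of the measure
algebra of $G$. The norm of this algebra is denoted by $\|\cdot\|$ and its unit
by $1$, and we often omit the convolution sign. The norm of a matrix is the sum
of the norms of its entries.

Let $u_\gamma$ be the point mass at $(0,\gamma)$. We identify a function
$k\in L^1(\R^2)$, viewed as a measure on the identity component, with its
Fourier transform $f=\hat k$ in the Fourier algebra $A(\R^2)$. Then
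\begin{equation}\label{crossed}
L^1(G)=\Big\{\sum_{\gamma\in\Gamma}f_\gamma u_\gamma:\
\sum_{\gamma\in\Gamma}\|f_\gamma\|_{A(\R^2)}<\infty\Big\},\qquad
u_\gamma fu_\gamma^{-1}=f\circ\gamma^{-1}.
\end{equation}
The norm is the sum appearing in (\ref{crossed}), and functions in $A(\R^2)$
multiply pointwise. For $\lambda>0$ the dilation
\[
D_\lambda\Big(\sum_\gamma f_\gamma u_\gamma\Big)
=\sum_\gamma f_\gamma(\lambda^{-1}\cdot)\,u_\gamma
\]
is an isometric automorphism of $L^1(G)$. We also put
$u=u_{\kappa\,{\rm Id}}$, so that $u^lfu^{-l}=f(\kappa^{-l}\cdot)$ for
$l\in\Z$.

Evaluation at the origin gives a surjective homomorphism
\[
\rho:L^1(G)\longrightarrow\ell^1(\Gamma),\qquad
\rho\Big(\sum_\gamma f_\gamma u_\gamma\Big)=\sum_\gamma f_\gamma(0)u_\gamma.
\]
The integral of $F\in L^1(G)$ is the sum of the coefficients of $\rho(F)$.
Let $I$ be the kernel of $\rho$, and let $I_0$ be the subalgebra of finite sums
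with $f_\gamma\in C_c^\infty(\Rp)$. Since a point is a set of spectral
synthesis (see \cite{Rud}), $I_0$ is dense in $I$.

\begin{lem}\label{units}
Let $\mathcal F$ be a finite subset of $I_0$ and let
$\varphi\in C_c^\infty(\R^2)$.
\begin{itemize}
\item[{\rm i)}] There is $\chi\in C_c^\infty(\Rp)$ such that $\chi F=F=F\chi$
for all $F\in\mathcal F$.
\item[{\rm ii)}] There is an idempotent $q\in I_0$ such that $qF=F=Fq$ for all
$F\in\mathcal F$.
\item[{\rm iii)}] For all sufficiently large $l$ and all $F,H\in\mathcal F$,
\[
Fu^{l}H=Fu^{-l}H=\varphi u^lH=Fu^{-l}\varphi=0.
\]
\end{itemize}
\end{lem}

\begin{proof}
Since $fu_\gamma=u_\gamma(f\circ\gamma)$, in i) it is enough to take $\chi=1$
on a large annulus. For large $l$ the support of $u^l\chi u^{-l}$ is disjoint
from those of $\chi$ and $\varphi$. Together with i), this gives iii).

To prove ii), choose smooth real functions $c,s$ on $\R^2$ with $c^2+s^2=1$,
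$c=1$ for $|\xi|\leq1$ and $c=0$ for $|\xi|\geq\kappa$. Put
$c_l=c(\kappa^{-l}\cdot)$ and $s_l=s(\kappa^{-l}\cdot)$. For $N\geq1$ define
\[
U=u^{2N},\qquad d=s_{-N}^2c_N^2,\qquad m=c_Ns_N,\qquad
m'=c_{-N}s_{-N}=U^{-1}mU,
\]
and
\[
q=d+mU+U^{-1}m\in I_0.
\]
We have $(mU)^2=(U^{-1}m)^2=0$, because $mm'=0$. On the support of $m$ we have
$d=c_N^2$ and $UdU^{-1}=s_N^2$. Therefore
\[
d\,mU+mUd=mU,\qquad dU^{-1}m+U^{-1}m\,d=U^{-1}m.
\]
The remaining terms of $q^2$ add up to $d^2+m^2+m'^2=d$. Hence $q^2=q$.
For large $N$ we have $d=1$ and $m=m'=0$ on the support of $\chi$. Then
$q\chi=\chi=\chi q$, and ii) follows from i).
\end{proof}

We shall use the $K$-theory of Banach algebras, for which we refer to
\cite[Sections 5, 8 and 9]{Bla}. If $B$ is unital, $K_1(B)$ is the abelian
group of homotopy classes of invertible matrices over $B$, where $Z$ is
identified with $Z\oplus1$. Its operation is induced by the matrix product.
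In general one first adjoins a unit, obtaining an algebra $B^+$. The result we
need is a part of the six-term exact sequence.

\begin{theo}[{\cite[Section 9.3]{Bla}}]\label{sixterm}
Let $J$ be a closed ideal of a complex Banach algebra $B$. There is an exact
sequence
\[
K_0(B)\longrightarrow K_0(B/J)\stackrel{\partial}{\longrightarrow}K_1(J).
\]
If $x$ is a matrix over $B$ whose image $e$ over $B/J$ is idempotent, then
$\partial[e]=[\exp(2\pi ix)]$.
\end{theo}

Finally, let $w(v,\gamma)$ be the operator norm of the $3\times3$ matrix
$\left(\begin{smallmatrix}{}^t\gamma^{-1}&v\\0&1\end{smallmatrix}\right)$.
The function $w$ is submultiplicative on $G$ and
$w(v,\gamma)\geq(1+|v|^2)^{1/2}$. Thus for $\varepsilon\geq0$ the norm
\[
\|F\|_{(\varepsilon)}=\|w^\varepsilon F\|_{L^1(G)},
\]
where $w^\varepsilon F$ is the pointwise product on $G$, is submultiplicative.

\section{An idempotent of integral one}\label{idem}

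Fix a smooth function $\vartheta:[0,\infty)\to[0,\pi/2]$ which equals $0$ on
$[0,1]\cup[4,\infty)$ and $\pi/2$ on $[2,3]$. Set
\[
\varphi(\xi)=\cos^2\vartheta(|\xi|)\quad\mbox{if }|\xi|\leq2,\qquad
\varphi(\xi)=0\quad\mbox{if }|\xi|\geq2.
\]
Then $\varphi\in C_c^\infty(\R^2)$ and $\varphi=1$ on the unit disc. We show
that $\varphi$ can be turned into an idempotent by a correction which lives on
an annulus of frequencies.

\begin{prop}\label{main}
There exist $k\in I$, $\chi\in C_c^\infty(\Rp)$ and $\varepsilon>0$ such that
$\chi k=k=k\chi$, $\|k\|_{(\varepsilon)}<\infty$ and
\[
S=\varphi+k
\]
is an idempotent of $L^1(G)$. In particular $\rho(S)=1$ and $\int_GS=1$.
\end{prop}

\begin{proof}
We divide the argument into four steps.

\smallskip
{\bf Step 1.}\quad We define a homomorphism from $\tG$ to an abelian group.
Let $E=I+\ell^1(\Gamma)$. This is a closed unital subalgebra of the measure
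algebra, and $I$ is an ideal of $E$. In polar coordinates
$\xi=(r\cos\alpha,r\sin\alpha)$, let $P(\xi)$ be the orthogonal projection of
$\C^2$ onto the line spanned by
\[
\big(\cos\vartheta(r),\,e^{i\alpha}\sin\vartheta(r)\big)\quad\mbox{if }r\leq3,
\qquad
\big(\cos\vartheta(r),\,\sin\vartheta(r)\big)\quad\mbox{if }r\geq2.
\]
The two definitions agree for $2\leq r\leq3$. The function $P$ is smooth and
equals $Q={\rm diag}(1,0)$ for $r\leq1$ and for $r\geq4$. So $P\in M_2(E)$.

Let $g=(g_t)$ be a smooth path from ${\rm Id}$ to $\gamma\in\Gamma$. Put
$P_t=P\circ g_t^{-1}$ and solve, for each $\xi$, the parallel transport equation
\begin{equation}\label{transport}
\dot T_t=(\dot P_tP_t-P_t\dot P_t)\,T_t,\qquad T_0=1.
\end{equation}
The matrix $T_t(\xi)$ is unitary and smooth in $(t,\xi)$. It equals $1$ for
$\xi$ outside a compact subset of $\Rp$. From $P_t^2=P_t$ one gets
$P_t\dot P_tP_t=0$ and then $\frac{d}{dt}(T_t^{-1}P_tT_t)=0$. Thus
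$T_tPT_t^{-1}=P_t$. Since also $u_\gamma Pu_\gamma^{-1}=P_1$, the invertible
matrix
\[
W(g)=T_1^{-1}u_\gamma\in M_2(E)
\]
commutes with $P$. Therefore $Z(g)=PW(g)+1-P$ is invertible in $M_2(E)$.

Under a smooth homotopy of $g$ with fixed endpoints, $T_1-1$ varies
continuously in $C^\infty$ and keeps its support in a fixed compact subset of
$\Rp$. Hence it varies continuously in $M_2(I)$. So the class
$[Z(g)]\in K_1(E)$ depends only on the element of $\tG$ represented by $g$.

Let $g'$ be a second path, with endpoint $\gamma'$ and transport $T_t'$. The
transport along $(\gamma g_t')$ is $u_\gamma T_t'u_\gamma^{-1}$. Consequently
\[
W(gg')=(u_\gamma T_1'u_\gamma^{-1}T_1)^{-1}u_\gamma u_{\gamma'}=W(g)W(g'),
\]
and $Z(gg')=Z(g)Z(g')$. Thus $g\mapsto[Z(g)]$ is a homomorphism from $\tG$ to
$K_1(E)$. As $\omega$ is a product of commutators, we obtain
\begin{equation}\label{zero}
[Z(\omega)]=0\quad\mbox{in }K_1(E).
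\end{equation}

\smallskip
{\bf Step 2.}\quad We compute $Z(\omega)$ and deduce that $\partial[1]=0$,
where $\partial:K_0(\ell^1(\Gamma))\to K_1(I)$ is the map of
Theorem \ref{sixterm}. Let $g_t$ be the rotation through $2\pi t$. For $r\geq2$
the projection $P_t$ does not depend on $t$, so $T_1=1$ there. For $r\leq2$ the
range of $P_t$ is spanned by the unit vector
\[
v_t=\big(\cos\vartheta(r),\,e^{i(\alpha-2\pi t)}\sin\vartheta(r)\big).
\]
The vector $T_tv_0$ lies in this range, and by (\ref{transport}) its derivative
is orthogonal to it. Since $v_t^*\dot v_t=-2\pi i\sin^2\vartheta(r)$, it follows
that
\[
T_tv_0=e^{2\pi it\sin^2\vartheta(r)}v_t.
\]
So $T_1^{-1}P=e^{2\pi i\varphi}P$ on the whole plane, that is,
\[
Z(\omega)=\exp(2\pi i\varphi P).
\]
Now $\varphi P\in M_2(L^1(G))$ and $\rho(\varphi P)=Q$. By
Theorem \ref{sixterm}, the class of $Z(\omega)$ in $K_1(I)$ is $\partial[1]$.

By (\ref{zero}), after enlarging the matrices there is a path $Z_s$ of
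invertible elements of $M_n(E)$ from $Z(\omega)$ to $1$. Let
$\tau:E\to\ell^1(\Gamma)\subset E$ be the projection with kernel $I$, which is a
homomorphism. Then $Z_s\tau(Z_s)^{-1}$ is a path of invertible elements of
$1+M_n(I)$ with the same endpoints. Hence $\partial[1]=0$.

\smallskip
{\bf Step 3.}\quad We find $y\in\varphi+I_0$ with $\|y^2-y\|<1/4$. By
exactness, the class of the unit $1_\Gamma$ of $\ell^1(\Gamma)$ is the image of
a class $[e]-[1_m]$. Here $e$ is an idempotent matrix over $L^1(G)^+$ and $1_m$
is the $m\times m$ identity matrix formed with the adjoined unit.

After adding diagonal blocks $1$ and $0$ to $e$ and changing $m$ accordingly,
$\rho^+(e)$ is conjugate to $1_\Gamma\oplus1_m\oplus0$ by an invertible matrix
$X$ over $\ell^1(\Gamma)^+$. The matrix $X\oplus X^{-1}$ is a product of
elementary matrices, so it lifts to an invertible matrix over $L^1(G)^+$. We
conjugate $e\oplus0$ by this lift. The result is an idempotent of some size $n$
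of the form
\[
b+R,\qquad b=\varphi\oplus1_m\oplus0,\quad R\in M_n(I).
\]

By density there is $R'\in M_n(I_0)$ such that $e'=b+R'$ satisfies
$\|e'^2-e'\|<1/4$. Apply Lemma \ref{units} ii) to the entries of $R'$, and let
$b''$ be obtained from $b$ by replacing $1_m$ with $q1_m$. Then
\[
b''R'=bR',\qquad R'b''=R'b,\qquad b''^2-b''=b^2-b.
\]
So the matrix $a=b''+R'$ satisfies $a^2-a=e'^2-e'$. Moreover
$a_{11}\in\varphi+I_0$, and all the other entries of $a$ belong to $I_0$.

For a large integer $l$ put
\[
y=\sum_{i,j=1}^nu^{l(i-1)}a_{ij}u^{-l(j-1)}\in\varphi+I_0.
\]
By Lemma \ref{units} iii), $a_{ij}u^{l(j'-j)}a_{j'i'}=0$ whenever $j\neq j'$.
Note that $\varphi$ occurs in the left factor only if $j=1$, when the exponent
is positive. It occurs in the right factor only if $j'=1$, when the exponent is
negative. It follows that
\[
y^2-y=\sum_{i,j=1}^nu^{l(i-1)}(a^2-a)_{ij}u^{-l(j-1)},
\]
and so $\|y^2-y\|<1/4$.

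\smallskip
{\bf Step 4.}\quad We correct $y$. The element $\delta=y^2-y$ belongs to $I_0$.
Both $y$ and $\delta$ are supported in finitely many cosets of $\R^2$, and they
are Schwartz functions on each coset. By dominated convergence there is
$\varepsilon>0$ such that $\|\delta\|_{(\varepsilon)}<1/4$. Define
\begin{equation}\label{series}
S=\frac12+\Big(y-\frac12\Big)(1+4\delta)^{-1/2}
=y+\sum_{\nu=1}^\infty\binom{-1/2}{\nu}4^\nu\Big(y-\frac12\Big)\delta^\nu.
\end{equation}
The series converges in the norm $\|\cdot\|_{(\varepsilon)}$. Since
$(y-\frac12)^2=\frac14(1+4\delta)$, we have $(S-\frac12)^2=\frac14$, that is,
$S^2=S$.

Finally, take $\chi$ as in Lemma \ref{units} i) for the three elements
$y-\varphi$, $\delta$ and $(y-\frac12)\delta$ of $I_0$. By (\ref{series}),
$k=S-\varphi$ belongs to $I$ and satisfies $\chi k=k=k\chi$.
\end{proof}

The group $G$ is disconnected. The next result shows that this cannot be
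avoided among Lie groups.

\begin{prop}\label{connected}
Let $L$ be a noncompact connected Lie group. Then every idempotent of $L^1(L)$
has integral zero.
\end{prop}

\begin{proof}
We first find a closed cocompact subgroup $H$ and a continuous homomorphism
$\theta:H\to\R$ with nonzero differential. Let $R_0$ be the radical of $L$.
If the adjoint group of $L/R_0$ is noncompact, let $KAN$ be an Iwasawa
decomposition of it. We take for $H$ the inverse image of $AN$, and $\theta$
comes from $A$. Otherwise $L/R_0$ is compact. Then we put
$R_{j+1}=\overline{[R_j,R_j]}$ and take $H=R_j$, where $j$ is the first index
for which the connected abelian group $R_j/R_{j+1}$ is noncompact.

A partition of unity on $L/H$ gives a continuous function $b:L\to\R$ such that
$b(xh)=b(x)+\theta(h)$ for $x\in L$ and $h\in H$. For $t\in\R$ the formula
\[
\pi_t(g)F(xH)=e^{it(b(g^{-1}x)-b(x))}F(g^{-1}xH)
\]
defines an isometric representation of $L$ on $C(L/H)$. For $f\in L^1(L)$ the
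operator $\pi_t(f)$ is norm continuous in $t$, by dominated convergence.

Choose $Y$ in the Lie algebra of $H$ with $d\theta(Y)=1$, and a compact set $C$
with $CH=L$. Replacing $g$ by $x\exp(-\pi Y/t)x^{-1}g$ changes the sign of
$\pi_t(g)F(xH)$. Therefore
\[
2\|\pi_t(f)\|\leq\sup_{x\in C}
\big\|f-f\big(x\exp(-\pi Y/t)x^{-1}\,\cdot\,\big)\big\|_{L^1(L)}
\longrightarrow0\qquad\mbox{as }t\to\infty.
\]
If $f$ is idempotent, $\|\pi_t(f)\|$ is either $0$ or at least $1$, so it
vanishes identically. In particular $\int_Lf=\pi_0(f)1=0$.
\end{proof}

\section{Littlewood--Paley decomposition}\label{litpal}

Let $S$, $\chi$ and $\varepsilon$ be as in Proposition \ref{main}. Choose
$\eta\in C_c^\infty(\R^2)$ equal to $1$ near the origin, with support contained
in the unit disc and disjoint from that of $\chi$. Choose
$\psi\in C_c^\infty(\R^2)$ equal to $1$ on the supports of $\varphi$ and
$\chi$. Then
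\begin{equation}\label{band}
\eta S=\eta=S\eta,\qquad\psi S=S=S\psi.
\end{equation}
Fix $\lambda>1$ so large that $\eta(\lambda^{-1}\cdot)=1$ on a disc centred at
the origin which contains the support of $\psi$. For $j\geq0$ define
\[
S_j=D_{\lambda^j}S,\qquad\Delta_j=S_{j+1}-S_j=D_{\lambda^j}\Delta_0.
\]

\begin{theo}\label{decomp}
For all $i,j\geq0$ we have $\|S_j\|=\|S\|$ and $S_i*S_j=S_{\min\{i,j\}}$. In
particular $S_0,\Delta_0,\Delta_1,\ldots$ are idempotents, and the product of
any two distinct ones is zero. The sequence $\{S_j\}$ is a two-sided
approximate identity of $L^1(G)$. If $1\leq p<\infty$ and $f\in L^p(G)$, then
\begin{equation}\label{sum}
f=S_0*f+\sum_{j=0}^\infty\Delta_j*f\qquad\mbox{in }L^p(G).
\end{equation}
\end{theo}

\begin{proof}
The dilations are isometric automorphisms, so each $S_j$ is an idempotent of
norm $\|S\|$. Put $\eta_j=\eta(\lambda^{-j}\cdot)$ and
$\psi_j=\psi(\lambda^{-j}\cdot)$. For $i<j$ we have $\eta_j\psi_i=\psi_i$, and
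(\ref{band}) gives
\[
S_jS_i=S_j\eta_j\psi_iS_i=\eta_j\psi_iS_i=S_i.
\]
In the same way $S_iS_j=S_i$.

Let $F$ be a finite sum $\sum f_\gamma u_\gamma$ with
$f_\gamma\in C_c^\infty(\R^2)$. For large $j$ we have $\eta_jF=F=F\eta_j$, and
hence $S_jF=F=FS_j$. Such elements are dense and the norms $\|S_j\|$ are
bounded, so $\{S_j\}$ is an approximate identity. Since $L^1(G)*L^p(G)$ is dense
in $L^p(G)$, we also obtain (\ref{sum}).
\end{proof}

For $1<p<\infty$ the series (\ref{sum}) converges unconditionally.

\begin{theo}\label{square}
For $1<p<\infty$ there is $C_p>1$ such that, for every $f\in L^p(G)$,
\[
C_p^{-1}\|f\|_{L^p(G)}\leq\|S_0*f\|_{L^p(G)}+
\Big\|\Big(\sum_{j=0}^\infty|\Delta_j*f|^2\Big)^{1/2}\Big\|_{L^p(G)}
\leq C_p\|f\|_{L^p(G)}.
\]
\end{theo}

\begin{proof}
Write $\Delta_0=\sum_\gamma\widehat{k_\gamma}u_\gamma$ and put
$N_\gamma=\int_{\R^2}|k_\gamma(v)|(1+|v|)^\varepsilon\,dv$. By
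Proposition \ref{main}, $\sum_\gamma N_\gamma<\infty$ and all the functions
$\widehat{k_\gamma}$ are supported in one compact subset of $\Rp$. For signs
$\sigma_0,\ldots,\sigma_J$ we have
\[
T_\sigma=\sum_{j=0}^J\sigma_j\Delta_j=\sum_\gamma m_\gamma u_\gamma,\qquad
m_\gamma=\sum_{j=0}^J\sigma_j\widehat{k_\gamma}(\lambda^{-j}\cdot).
\]
The support property gives $|m_\gamma|\leq CN_\gamma$ and
$\|\nabla k_\gamma\|_{L^1(\R^2)}\leq CN_\gamma$. Therefore
\[
\int_{|v|>2|h|}|k_\gamma(v-h)-k_\gamma(v)|\,dv
\leq CN_\gamma\min\{|h|,|h|^{-\varepsilon}\},\qquad h\neq0.
\]
We replace $h$ by $\lambda^jh$ and sum over $j$. This shows that the kernel of
$m_\gamma$ satisfies H\"ormander's integral condition with constant
$CN_\gamma$. By the Calder\'on--Zygmund theorem (see \cite[Chapter II]{Ste}),
$m_\gamma$ is a multiplier of $L^p(\R^2)$ of norm at most $C_pN_\gamma$.

Left convolution by $m_\gamma$ acts on each coset $\R^2\times\{\gamma'\}$ as
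this Euclidean multiplier. Left convolution by $u_\gamma$ is an isometry of
$L^p(G)$. So the operators $T_\sigma$ are bounded on $L^p(G)$, uniformly in $J$
and in the signs.

By Theorem \ref{decomp}, $(S_0+T_\sigma)^2=S_{J+1}$. Hence
\[
C_p^{-1}\|S_{J+1}*f\|_{L^p(G)}\leq\|(S_0+T_\sigma)*f\|_{L^p(G)}
\leq C_p\|f\|_{L^p(G)}.
\]
We conclude by averaging over the signs, applying Khintchine's inequality and
letting $J\to\infty$.
\end{proof}

\noindent{\em Remark:}\quad We do not claim that $S$ is self-adjoint. In the
group $C^*$-algebra, however, each $S_j$ can be replaced by its range
projection. Thus $C^*(G)$ has an approximate unit consisting of an increasing
sequence of projections, although the identity component of $G$ is not compact.

\section{Analytic semigroups}\label{semi}

The Abel means of the decomposition (\ref{sum}) form a semigroup, because its
blocks are mutually annihilating idempotents. This shows that Theorem \ref{gw}
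does not extend to non-abelian groups, even for non-degenerate semigroups.

\begin{theo}\label{esterle}
Let $\Gamma$ be admissible, for instance the group generated by
{\rm(\ref{gens})}. The Lie group $G=\R^2\rtimes\Gamma$ has no compact open
subgroup. Nevertheless $L^1(G)$ contains a non-degenerate analytic semigroup
such that $a^{z+2\pi i}=a^z$, $\int_Ga^z=1$ and
\begin{equation}\label{bound}
\|a^z\|_{L^1(G)}\leq C\,\frac{|1-e^{-z}|}{1-e^{-\re z}},\qquad\re z>0.
\end{equation}
In particular $a^z$ is bounded on every vertical line of the half-plane.
Moreover $\{a^t\}_{t>0}$ is a bounded two-sided approximate identity of
$L^1(G)$ as $t\to0$.
\end{theo}

\begin{proof}
For $\re z>0$ define
\begin{equation}\label{abel}
a^z=S_0+\sum_{j=0}^\infty e^{-(j+1)z}\Delta_j
=(1-e^{-z})\sum_{j=0}^\infty e^{-jz}S_j.
\end{equation}
By Theorem \ref{decomp} both series converge absolutely and locally uniformly
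in $z$. So $a^z$ is holomorphic and $2\pi i$-periodic. The first expression
gives $a^z*a^w=a^{z+w}$. The second gives $\int_Ga^z=1$ and (\ref{bound}) with
$C=\|S\|$.

For real $t$, (\ref{abel}) expresses $a^t$ as an average of the $S_j$ in which
the weight of each fixed index tends to $0$ with $t$. Hence $\{a^t\}$ is a
bounded approximate identity. Finally,
\[
S_J=a^1*\Big(S_0+\sum_{j=0}^{J-1}e^{j+1}\Delta_j\Big),
\]
and the two factors commute. So $a^1*L^1(G)$ contains $S_J*L^1(G)$ and
$L^1(G)*a^1$ contains $L^1(G)*S_J$ for every $J$. Both spaces are therefore
dense.
\end{proof}

\noindent{\em Remark:}\quad The groups considered here are not unimodular, and
the one defined by (\ref{gens}) is not amenable. Our method does not decide
whether there are unimodular or amenable counterexamples.

\end{document}
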